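# An elementary proof of the presymplectic convexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of the Lin–Sjamaar convexity theorem for clean Hamiltonian actions of compact groups on presymplectic manifolds. One Hessian computation shows that, for regular $\mu$, the function $|\Phi-\mu|^2$ has no mountain passes. The theorem follows by minimising this function. We use no symplectization, no Darboux theorem or symplectic normal form, no local-to-global principle, and no symplectic convexity theorem, local or global.

## 1. Introduction

### The theorem

Let $X$ be a manifold with a closed 2-form $\omega$ of constant rank, and put $F=\ker\omega\subset TX$. Let a compact connected Lie group $G$ act on $X$, preserving $\omega$. For $\xi\in\mathfrak g$, write $\xi_X$ for the induced vector field and $\xi x$ for its value at $x$. A *moment map* is an equivariant map $\Phi:X\to\mathfrak g^*$ whose components $\Phi^\xi=\langle\Phi,\xi\rangle$ satisfy $d\Phi^\xi=\omega(\xi_X,\cdot)$.

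The *null ideal* $\mathfrak n$ consists of those $\xi$ for which $\xi_X$ lies in $F$ everywhere. The *null subgroup* $N$ is the connected immersed subgroup with Lie algebra $\mathfrak n$. Let $\mathfrak n_x$ consist of those $\xi$ for which $\xi_X$ lies in $F$ on some invariant neighbourhood of $x$. The action is *clean* if
$$\mathfrak gx\cap F_x=\mathfrak n_x\,x\qquad\text{for all }x\in X.$$

Fix a maximal torus $T$ and a closed Weyl chamber $C\subset\mathfrak t^*$. Put $\Delta=\Phi(X)\cap C$, and let $\phi(x)$ be the point of $C$ conjugate to $\Phi(x)$. A closed convex subset of $\mathfrak t^*$ is *polyhedral* if it is locally a finite intersection of half-spaces $\langle\cdot,\xi\rangle\ge c$. It is *rational* if the normals $\xi$ can be chosen in the $\mathbb Q$-span of the lattice $\ker(\exp|_{\mathfrak t})$. The constants $c$ are arbitrary.

**Theorem** (Lin–Sjamaar [LS, Theorem 2.2]). *Suppose that $X$ is connected, $\Phi$ is proper and the action is clean.*

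1. *The fibres of $\Phi$ are connected, and $\Phi$ maps invariant open sets to open subsets of $\Phi(X)$. Hence $\phi:X\to\Delta$ is open, and so is $\Phi:X\to\Phi(X)$ if $G$ is a torus.*
2. *$\Delta$ is a closed convex polyhedral set.*
3. *$\Delta$ is rational if and only if $N$ is closed.*

**A necessary correction.** The statement in [LS] says that $\Phi:X\to\Phi(X)$ is open for every $G$. The proof there establishes the openness of $\phi$, as in (1). The literal statement is false even for symplectic manifolds, a known phenomenon [MT].

For example, let $SO(3)$ act on $S^2\times S^2$ with $\Phi(a,b)=a+b$, so that the image is a ball about $0$. Fix a unit vector $e$. Since $(a+b)\cdot(a-b)=0$, the image of the open set $\{(a-b)\cdot e>0\}$ contains $0$ but no other multiple of $e$.

### Previous proofs

The symplectic case is due to Atiyah [A], Guillemin–Sternberg [GS] and Kirwan [K]. It was extended to proper moment maps in [HNP, S, LMTW]. Presymplectic cases for tori were proved by He [H], Ishida [I] and Ratiu–Zung [RZ].

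The only proof of the full theorem that I know is that of [LS], on which later work such as [HS, CSY] relies. It has four stages:

- an equivariant foliated slice theorem;
- Gotay's symplectization, with an analysis of its moment map;
- Sjamaar's local convexity theorem [S, Theorem 6.5], which rests on the Marle–Guillemin–Sternberg normal form and geometric invariant theory;
- the local-to-global principle [HNP, Theorem 3.10].

### What is new

The proof below replaces all four stages, including the two substantial theorems that [LS] quotes. In particular it proves Kirwan's theorem along the way. Apart from calculus, elementary convexity and the basic structure of compact Lie groups, it uses three textbook facts.

- **Sard's theorem.**
- **The Morse lemma with parameters.** If the Hessian of $f$ at a critical point $x$ is negative definite on a 2-plane, then $f=f(x)-|s|^2+b(w)$ in suitable coordinates $(s,w)$ centred at $x$, with $s\in\mathbb R^2$.
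- **The tube theorem** [DK, Chapter 2]. For a compact group $G$, the exponential map of an invariant metric identifies a neighbourhood of $Gx$ with $G\times_{G_x}(\text{a normal ball})$. Consequently, the stabilisers of the points of a compact set fall into finitely many conjugacy classes.

The main new steps are Lemma 2 and the derivation of openness from Sard's theorem in §6. The equation $d\omega=0$ is never used, so **the theorem holds for every invariant 2-form of constant rank**. For nondegenerate forms, convexity without closedness was obtained by Hu and Wang [HW] using a normal form.

Several ideas are borrowed. Connectedness from the absence of index one goes back to [A]. The use of squared distances and nearest points goes back to [K], and the use of stabilisers to obtain finitely many hyperplanes to [GS]. Approximating a fibre by preimages of balls appears in [LMTW]. The Morse–Bott property in Lemma 1 and the submanifold $Y$ in §6 appear in [LS]. Everything we need about them is proved here.

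## 2. Two Hessians

Fix an invariant Riemannian metric on $X$, and identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. The definitions give
$$d\Phi(\xi x)=[\xi,\Phi(x)],\qquad d\Phi(F_x)=0,\qquad d\Phi^\xi_x=0\iff\xi x\in F_x. \tag{1}$$

We will twice *slide* a submanifold $Z\ni x$ along $F$. Choose sections of $F$ whose values at $x$ form a basis of a complement of $T_xZ$ in $T_xZ+F_x$. Apply their flows in succession, for short times, to a small neighbourhood of $x$ in $Z$. This sweeps out a submanifold with tangent space $T_xZ+F_x$ at $x$. By (1), these flows preserve $\Phi$.

**Lemma 1.** *Let $x$ be a critical point of $\Phi^\xi$. There is a skew-symmetric operator $A$ on $T_xX$ with $\omega(Av,w)=-\omega(v,Aw)$ such that*
$$\operatorname{Hess}_x\Phi^\xi(v,w)=\omega(Av,w),\qquad d\Phi(Av)=[\xi,d\Phi(v)]. \tag{2}$$
*Near $x$, the critical set of $\Phi^\xi$ is a submanifold $S$ with $T_xS=\ker A+F_x$.*

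*Proof.* By cleanness, $\xi=\eta+\zeta$ with $\eta x=0$ and $\zeta\in\mathfrak n_x$. Near $x$ we therefore have
$$d\Phi^\xi=\omega(\eta_X,\cdot),\qquad d\Phi(\eta_X)=[\xi,\Phi].$$
Let $A$ be the linearisation of $\eta_X$ at its zero $x$. Differentiating these identities at $x$ gives (2). The flow of $\eta_X$ preserves the metric and $\omega$, so $A$ is skew for both. In particular $A$ preserves $F_x$ and its orthogonal complement. The kernel of the Hessian is thus $A^{-1}(F_x)=\ker A+F_x$.

The submanifold $\exp_x(\ker A)$ near $x$ consists of zeros of $\eta_X$, hence of critical points. Sliding it along $F$ gives a submanifold $S$ of critical points with $T_xS=\ker A+F_x$. The Hessian is nondegenerate transversally to $S$, so by the implicit function theorem there are no other critical points near $x$. ∎

Two consequences follow. First, $\Phi^\xi$ takes only finitely many values at the critical points in any compact set. Second, the interior of the critical set is closed, hence is empty or all of $X$. Therefore **$\mathfrak n_x=\mathfrak n$ for all $x$.**

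For $\mu\in\mathfrak g$, define the proper function
$$f_\mu=\tfrac12|\Phi-\mu|^2 .$$
Recall that $\mu\in\mathfrak t$ is *regular* if its centraliser is $\mathfrak t$. Conjugates of such elements are also called regular, and they are dense in $\mathfrak g$.

**Lemma 2.** *Let $\mu\in\mathfrak t$ be regular and let $x$ be a critical point of $f_\mu$. Put $\lambda=\Phi(x)$ and $\xi=\lambda-\mu$. Then $\lambda\in\mathfrak t$. If the Hessian of $f_\mu$ at $x$ has at most one negative eigenvalue, then $x$ is a local minimum of $f_\mu$, and*
$$\langle\Phi(y)-\lambda,\xi\rangle\ge0\quad\text{for all $y$ near $x$ with }\Phi(y)\in\mathfrak t. \tag{3}$$

*Proof.* We have
$$f_\mu-f_\mu(x)=\langle\Phi-\lambda,\xi\rangle+\tfrac12|\Phi-\lambda|^2, \tag{4}$$
so $x$ is critical for $\Phi^\xi$. By (1), $0=[\xi,\lambda]=[\lambda,\mu]$. Hence $\lambda,\xi\in\mathfrak t$. Take $A$ and $S$ from Lemma 1, with $S$ connected. The Hessian of $f_\mu$ at $x$ is
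$$Q(v,w)=\omega(Av,w)+\langle d\Phi(v),d\Phi(w)\rangle=\omega(Av+ax,\,w),\qquad a=d\Phi(v)\in\mathfrak g .$$

*Step 1: $Q\ge0$.* Lemma 1 gives $Q(Av,w)=-Q(v,Aw)$, so $A$ preserves the eigenspaces of $Q$. If $Q$ had exactly one negative eigenvalue, the skew operator $A$ would preserve its eigenline and therefore vanish on it. This is impossible, because $Q\ge0$ on $\ker A$.

*Step 2: $Q$ is positive definite on $E=(T_xS)^\perp$.* The operator $A$ maps $E$ bijectively to itself. So $d\Phi(E)\subset[\xi,\mathfrak g]$ by (2). Note that $[\xi,\mathfrak g]$ is the orthogonal complement of the centraliser of $\xi$, and so is orthogonal to $\mathfrak t$.

Let $v\in E$ satisfy $Q(v,v)=0$. Then $Q(v,\cdot)=0$ by Step 1, that is, $Av+ax\in F_x$. Applying $d\Phi$ gives
$$0=[\xi,a]+[a,\lambda]=[a,\mu].$$
Since $\mu$ is regular, $a\in\mathfrak t\cap[\xi,\mathfrak g]=0$. Then $Av\in F_x\cap E=0$, so $v=0$.

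*Step 3.* Let $\pi$ be the orthogonal projection of $\mathfrak g$ onto $[\xi,\mathfrak g]$, and put
$$u=\langle\Phi-\lambda,\xi\rangle+\tfrac12|\pi\Phi|^2 .$$
At points of $S$ we have $d\Phi^\xi=0$. By (1), $[\xi,\Phi]=0$ there, so $\pi\Phi=0$. Thus $u$ and $du$ vanish along $S$. On $E$ the Hessian of $u$ equals $Q$, because $d\Phi(E)\subset[\xi,\mathfrak g]$. By Step 2 and Taylor's formula in the directions normal to $S$, we get $u\ge0$ near $x$.

Since $\pi(\mathfrak t)=0$, this proves (3). Also $|\Phi-\lambda|\ge|\pi\Phi|$, so (4) gives $f_\mu-f_\mu(x)\ge u\ge0$ near $x$. ∎

## 3. Connectedness

**Lemma 3.** *For every regular $\mu\in\mathfrak g$, the sets $\{f_\mu\le c\}$ are connected, and every local minimum of $f_\mu$ is global.*

*Proof.* By equivariance we may assume $\mu\in\mathfrak t$. Write $f=f_\mu$.

Suppose that $f(x)=c$ and $x$ is not a local minimum. We claim that $x$ has an open neighbourhood $U$ such that $U\cap\{f<c\}$ is connected and dense in $U\cap\{f\le c\}$. This is clear if $df_x\ne0$. Otherwise the Hessian has at least two negative eigenvalues by Lemma 2, so locally $f=c-|s|^2+b(w)$ with $s\in\mathbb R^2$. Take $U=\{|s|<\varepsilon\}\times W$, where $W$ is a ball on which $|b|<\varepsilon^2/4$. Moving $s$ radially outwards strictly decreases $f$ and leads into the connected set $\{\varepsilon/2<|s|<\varepsilon\}\times W\subset\{f<c\}$. This proves the claim.

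It follows that the closure of any component of $\{f<c\}$ is both open and closed in $\{f\le c\}$.

Now let $p$ be a global minimum and $q$ any point. Let $c$ be the infimum of those $t$ for which $p$ and $q$ lie in one component of $\{f\le t\}$. It is finite because $X$ is connected. A decreasing intersection of compact connected sets is connected, so $p$ and $q$ lie in one component of $\{f\le c\}$.

If $c=f(p)$, then $q$ is a global minimum. If $c>f(p)$, then $q\in\overline O$, where $O$ is the component of $p$ in $\{f<c\}$. But $q\notin O$, since a path from $p$ to $q$ in $O$ would contradict the choice of $c$. So $f(q)=c$, and $q$ is not a local minimum.

In both cases $q$ lies in the component of $p$ in $\{f\le f(q)\}$. Both assertions follow. ∎

**The fibres of $\Phi$ are connected.** By equivariance it suffices to consider $\nu\in C$. Pick $\rho$ in the interior $C^\circ$ of $C$ in $\mathfrak t$. The closed balls in $\mathfrak g$ with regular centres $\nu+\rho/k$ and radii $|\rho|/k$ decrease to $\{\nu\}$ as $k\to\infty$. Their preimages are compact, and connected by Lemma 3. So their intersection $\Phi^{-1}(\nu)$ is connected.

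## 4. Convexity

Since $\Phi$ is proper, $\Phi(X)$ and $\Delta$ are closed.

Let $\mu\in C^\circ$, let $\lambda$ be a point of $\Phi(X)$ nearest to $\mu$, and put $\xi=\lambda-\mu$. By Lemma 2, $\lambda\in\mathfrak t$. In fact $\lambda\in C$: otherwise its reflection in a wall separating it from $\mu$ would be a nearer point of $\Phi(X)$. By continuity,
$$\operatorname{dist}(\cdot,\Phi(X))=\operatorname{dist}(\cdot,\Delta)\quad\text{on }C. \tag{5}$$

Every point of $\Phi^{-1}(\lambda)$ minimises $f_\mu$, so (3) holds on a neighbourhood of this fibre. By properness,
$$\langle\nu-\lambda,\xi\rangle\ge0\quad\text{for all }\nu\in\Delta\text{ near }\lambda. \tag{6}$$
For such $\nu$ we get $|\nu-\mu|^2\ge|\lambda-\mu|^2+|\nu-\lambda|^2$, so $\lambda$ is isolated among the nearest points. The set of nearest points is connected by Lemma 3. Hence the nearest point $\lambda=P(\mu)$ is unique, and by compactness it depends continuously on $\mu\in C^\circ$.

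Put $m=\frac12\operatorname{dist}(\cdot,\Delta)^2$. For $\mu'\in C^\circ$ near $\mu$, (6) gives
$$m(\mu')=\tfrac12|P(\mu')-\mu'|^2\ \ge\ \langle P(\mu')-\mu',\xi\rangle-\tfrac12|\xi|^2\ \ge\ \langle\lambda-\mu',\xi\rangle-\tfrac12|\xi|^2,$$
with equality at $\mu'=\mu$. So at each point of $C^\circ$ the continuous function $m$ has a local affine minorant that touches it.

Such a function is convex. Otherwise it exceeds its chord on some segment. At the last point where the excess is maximal, the minorant must be parallel to the chord. Then the excess stays maximal a little further, a contradiction.

By continuity $m$ is convex on $C$. Therefore $\Delta=\{\mu\in C:m(\mu)\le0\}$ is **convex**.

## 5. Polyhedrality and rationality

Let $\mathfrak z$ be the centre of $\mathfrak g$. The ideal $\mathfrak n$ splits as $\mathfrak n_0\oplus\mathfrak n_1$, where $\mathfrak n_0=\mathfrak n\cap\mathfrak z$ and $\mathfrak n_1$ is the Lie algebra of a compact connected semisimple normal subgroup $N_1$. Thus $N=\exp(\mathfrak n_0)N_1$ is closed if and only if $\mathfrak n_0$ is a rational subspace of $\mathfrak t$. Since $\Phi^\zeta$ is constant for $\zeta\in\mathfrak n_0$, the set $\Delta$ lies in a translate $L$ of $\mathfrak t\cap\mathfrak n_0^\perp$.

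**Finitely many hyperplanes.** Consider the compact group $K=TN_1$. For $y\in X$, let $\mathfrak r_y$ be the Lie algebra of the closed subgroup $T\cap K_yN_1$. It is a rational subspace of $\mathfrak t$, and
$$\{\xi\in\mathfrak t: d\Phi^\xi_y=0\}=\mathfrak r_y+\mathfrak n_0. \tag{7}$$
The inclusion $\supset$ is clear. Conversely, cleanness writes an element of the left side as $\xi=\eta+\zeta_0+\zeta_1$, with $\eta y=0$ and $\zeta_i\in\mathfrak n_i$. Then $\eta\in\operatorname{Lie}K_y$, so $\xi-\zeta_0=\eta+\zeta_1\in\mathfrak r_y$.

Since $K/N_1$ is abelian, $\mathfrak r_y$ depends only on the conjugacy class of $K_y$ in $K$. So only finitely many $\mathfrak r_y$ occur on a compact set.

Let $B\subset\mathfrak t$ be a bounded open parallelepiped with rational normals that meets $\Delta$. Choose a finite set $\Xi$ of nonzero rational vectors containing a basis of $\mathfrak r_y$ for each $y\in\Phi^{-1}(\overline B)$. Let $\mathcal H$ consist of the hyperplanes bounding $C$ and $B$, together with the hyperplanes
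$$\langle\cdot,\xi\rangle=\Phi^\xi(y),\qquad y\in\Phi^{-1}(\overline B),\quad \xi\in\Xi\cap\mathfrak r_y .$$
The right sides are critical values, so $\mathcal H$ is finite by Lemma 1. All its members have rational normals. It divides $L$ into finitely many convex *cells*: two points are in the same cell if they lie on the same members of $\mathcal H$ and on the same side of all the others.

**A cell $\sigma$ that meets $\Delta\cap B$ is contained in $\Delta$.** Such a cell lies in $B\cap C$. As $\sigma$ is connected and $\Delta$ is closed, it suffices to show that $\sigma\cap\Delta$ is open in $\sigma$.

Let $\nu\in\sigma\cap\Delta$, let $\mu\in\sigma$ be close to $\nu$, and let $\lambda=\Phi(y)$ be a point of $\Delta$ nearest to $\mu$. Then $|\lambda-\nu|\le2|\mu-\nu|$ is small. So $\lambda\in B$, and every member of $\mathcal H$ through $\lambda$ passes through $\nu$, hence through $\mu$. This gives $\lambda-\mu\perp\mathfrak r_y$. Also $\lambda-\mu\perp\mathfrak n_0$, since $\lambda,\mu\in L$.

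On the other hand, $y$ minimises $f_\mu$ by (5). Hence $d\Phi^{\lambda-\mu}_y=0$, and $\lambda-\mu\in\mathfrak r_y+\mathfrak n_0$ by (7). So $\mu=\lambda\in\Delta$, as required.

**Proof of (2).** The convex set $\Delta\cap\overline B=\overline{\Delta\cap B}$ is now a finite union of closures of bounded cells, hence a polytope. Each of its faces, including the polytope itself, is a finite union of faces of these closed cells, and so has the same affine hull as one of them. That hull is cut out of $L$ by members of $\mathcal H$. Therefore
$$\Delta\cap\overline B=L\cap(\text{finitely many half-spaces with rational normals}). \tag{8}$$
As $B$ can be arbitrarily large, $\Delta$ is polyhedral.

**Proof of (3).** If $N$ is closed, then $\mathfrak n_0$ is rational. So $L$ is defined by equations with rational normals, and $\Delta$ is rational by (8).

Conversely, let $\Delta$ be rational, and put
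$$\mathfrak a=\{\xi\in\mathfrak t:\langle\cdot,\xi\rangle\text{ is constant on }\Delta\}.$$
This space is spanned by the normals of the defining inequalities that are equalities at a relative interior point of $\Delta$. So $\mathfrak a$ is rational, and hence so is $\mathfrak a\cap\mathfrak z$. For $\xi\in\mathfrak z$ the function $\Phi^\xi$ is invariant, so $\xi\in\mathfrak a$ exactly when $\Phi^\xi$ is constant on $X$. Thus $\mathfrak a\cap\mathfrak z=\mathfrak n_0$, and $N$ is closed.

## 6. Openness

Let $U$ be an invariant open set, let $x\in U$, and put $\lambda=\Phi(x)$. We will show that for regular $\mu$ near $\lambda$, the function $f_\mu$ has a local minimum in a fixed compact subset of $U$. Lemma 3 then finishes the proof.

**A small invariant submanifold.** Let $W$ be the orthogonal complement of $\mathfrak gx+F_x$ in $T_xX$, and let $W'$ be a small ball about $0$ in $W$. By the tube theorem, $Y=G\cdot\exp_x(W')$ is an invariant submanifold of $U$ with $T_xY=\mathfrak gx\oplus W$. It carries the smooth invariant function $h(g\exp_xw)=|w|^2$.

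We have $T_xY+F_x=T_xX$ and, by cleanness, $T_xY\cap F_x=\mathfrak nx$. Shrink $W'$ so that
$$T_yY+F_y=T_yX,\qquad \dim\mathfrak ny\ge\dim\mathfrak nx\qquad\text{for all }y\in Y.$$
Then the kernel of $\omega|_Y$ at $y$ is $T_yY\cap F_y$. It has constant dimension $\dim\mathfrak nx$ and contains $\mathfrak ny$, so it equals $\mathfrak ny$.

The form $dh$ vanishes on this kernel. Hence there is a unique vector field $V$ on $Y$, orthogonal to the kernel, with $\omega(V,\cdot)=dh$ on $Y$. It is smooth and invariant.

**Relative equilibria.** Because the kernel is tangent to the orbits,
$$R:=\{y\in Y: dh_y=d(\Phi^\xi|_Y)_y\text{ for some }\xi\in\mathfrak g\}=\{y\in Y:V(y)\in\mathfrak gy\}.$$
As $V$ is invariant, $y\in R$ exactly when the trajectory of $V$ through $y$ stays in the orbit $Gy$. This condition passes to limits because $G$ is compact. So $R$ is closed in $Y$.

If $y\in R$ and $\Phi(y)=\lambda$, then $h(y)$ is a critical value of the smooth function
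$$Y\times\mathfrak g\to\mathbb R,\qquad (y,\xi)\mapsto h(y)-\langle\Phi(y)-\lambda,\xi\rangle .$$
By Sard's theorem this function has a regular value $\delta>0$ so small that $D=\{h\le\delta\}$ is compact. Then $\Phi\ne\lambda$ on the compact set $R\cap\{h=\delta\}$. So for some $r>0$,
$$|\Phi-\lambda|\ge2r\quad\text{on }R\cap\{h=\delta\}. \tag{9}$$

**Minimising on $D$.** Let $\mu\in\mathfrak g$ be regular with $|\mu-\lambda|<r$. For $\varepsilon>0$, let $y_\varepsilon$ minimise $f_\mu+\varepsilon h$ on $D$. Since $dh\neq0$ on $\{h=\delta\}$, the Lagrange multiplier rule gives
$$df_\mu+(\varepsilon+\kappa)\,dh=0\quad\text{on }T_{y_\varepsilon}Y,\qquad\text{for some }\kappa\ge0 .$$
At this point $df_\mu=d\Phi^\xi$ with $\xi=\Phi(y_\varepsilon)-\mu$. Since $\varepsilon+\kappa>0$, we get $y_\varepsilon\in R$.

Let $y_0$ be a limit point of $y_\varepsilon$ as $\varepsilon\to0$. Then $y_0\in R$, and $y_0$ minimises $f_\mu$ on $D$. Comparing with $x\in D$ gives $|\Phi(y_0)-\lambda|\le2|\mu-\lambda|<2r$. By (9), $h(y_0)<\delta$, so $y_0$ is a local minimum of $f_\mu|_Y$.

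Sliding $Y$ along $F$ fills a neighbourhood of $y_0$ in $X$ and preserves $f_\mu$. So $y_0$ is a local minimum on $X$, and by Lemma 3 a global one. Thus
$$\operatorname{dist}(\mu,\Phi(D))=\operatorname{dist}(\mu,\Phi(X)).$$
By density of the regular elements, this holds for every $\mu$ with $|\mu-\lambda|<r$. In particular, every point of $\Phi(X)$ within distance less than $r$ of $\lambda$ lies in the compact set $\Phi(D)\subset\Phi(U)$. Hence $\Phi(U)$ is open in $\Phi(X)$.

Finally, for any open $U'\subset X$, the set $\phi(U')=\Phi(GU')\cap C$ is open in $\Delta$. For a torus, $\phi=\Phi$. Together with §3 this proves (1) and completes the proof of the theorem. ∎
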